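\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{con}{Conventions}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Fp}{\mathbb{F}_p}

\title{Products of varieties with many integral points in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Luger proved that the weak Hilbert property for near-integral points is preserved by products over regular arithmetic bases of characteristic zero. We prove the product theorem over every normal noetherian base with finitely generated function field, in any characteristic and without properness or tameness assumptions. The main step is a finiteness theorem for covers with wild ramification at infinity, which replaces the Hermite--Minkowski theorem. The function field may be arbitrary if it has characteristic zero or if one factor is proper. On the other hand, in every positive characteristic there is a field over which the product theorem fails, already for affine curves.
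\end{abstract}

\maketitle

\section{Introduction}

The weak Hilbert property of Corvaja--Zannier \cite{CZ} says that finitely many ramified covers cannot account for the rational points of a variety. Luger \cite{Luger} extended it to near-integral points over bases of characteristic zero. His definitions make sense in any characteristic, and an inseparable cover then counts as ramified. Thin sets in positive characteristic are usually defined with separable covers only (see \cite{BFP, FeJa}), so we treat both versions.

\begin{definition}
Let $X$ be a normal variety over a field $k$. We call $\Sigma\subseteq X(k)$ \emph{strongly thin} if it lies in the union of a proper closed subset of $X$ and finitely many sets $\pi(Z(k))$, where $\pi\colon Z\to X$ is a ramified cover. If the covers can be chosen separable, we call $\Sigma$ \emph{separably strongly thin}.
\end{definition}

Let $S$ be a normal noetherian integral scheme with function field $k$. An \emph{arithmetic scheme over $S$} is a separated $S$-scheme $\cX$ of finite type whose generic fibre is integral and geometrically normal. (In characteristic zero this is the definition in \cite{Luger}. In general, geometric normality ensures that products are normal.) We write $\cX(S)^{(1)}$ for the set of \emph{near-integral} points, that is, of $k$-points that extend over $S$ outside a closed subset of codimension at least two.

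\begin{definition}
We say that $\cX$ has the \emph{weak Hilbert property} (resp.\ the \emph{separable weak Hilbert property}) over $S$ if $\cX(S)^{(1)}$ is not strongly thin (resp.\ not separably strongly thin) in $\cX_k$.
\end{definition}

The first property implies the second, and they agree in characteristic zero. Luger's product theorem \cite[Theorem~1.4]{Luger} states that the weak Hilbert property passes to products of quasi-projective arithmetic schemes when $S$ is regular, and dominant of finite type over $\mathbb{Z}$. Our main result covers every characteristic.

\begin{theorem}\label{Thm:Main}
Let $S$ be a normal noetherian integral scheme whose function field is finitely generated over its prime field. Let $\cX$ and $\cY$ be arithmetic schemes over $S$, and assume that $\cX$ has the weak Hilbert property. If $\cY$ has the weak Hilbert property (resp.\ the separable weak Hilbert property), then so does $\cX\times_S\cY$.
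\end{theorem}

This applies, for example, to integral points over $\mathbb{F}_q[t]$, and to rational points of non-proper varieties over any finitely generated field. In two situations the function field plays no role.

\begin{theorem}\label{Thm:AnyBase}
Let $\cX$ and $\cY$ be arithmetic schemes over a normal noetherian integral scheme $S$ with function field $k$. Assume that $k$ has characteristic zero or that $\cY_k$ is proper. If $\cX$ and $\cY$ have the weak Hilbert property (resp.\ the separable weak Hilbert property), then so does $\cX\times_S\cY$.
\end{theorem}

Both theorems follow from a statement about arbitrary sets of rational points (Theorem~\ref{Thm:Sets}). The product theorem with no hypothesis at all is false. So is the variant of Theorem~\ref{Thm:Main} in which both factors only have the separable property.

\begin{theorem}\label{Thm:Counter}
Let $p$ be a prime.
\begin{enumerate}
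\item There are a field $K$ of characteristic $p$ and a smooth affine curve $C$ with the weak Hilbert property over $K$ such that $C\times C$ does not even have the separable weak Hilbert property.
\item There are a localization $R$ of a polynomial ring in finitely many variables over $\Fp$ and an open subscheme $\cX\subseteq\mathbb{A}^4_R$ such that $\cX$ has the separable weak Hilbert property over $R$, but $\cX\times_R\cX$ does not.
\end{enumerate}
\end{theorem}

We do not know whether an example as in (2) exists over a base of finite type over $\Fp$.

For the usual Hilbert property, the product theorem over any field is due to Bary-Soroker--Fehm--Petersen \cite[Corollary~3.4]{BFP}. For the weak Hilbert property, the case of smooth proper varieties over finitely generated fields of characteristic zero is a theorem of Javanpeykar and Wittenberg \cite[Theorem~1.9]{CDJLZ}, on which \cite{Luger} builds. Petersen \cite[\S1.2]{Petersen} extended these results to certain fibrations, and to regular bases of characteristic zero that satisfy a Hermite--Minkowski condition. We refer to \cite{FeJa} for a survey.

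The proofs in \cite{CDJLZ, Luger} split a vertically ramified cover of a product after an \'etale base change, and then apply the Chevalley--Weil theorem. Both steps fail for non-proper varieties in characteristic $p$. For instance, the cover $z^p-z=y/x$ of the plane is ramified only along $x=0$, yet its restrictions to the vertical lines fall into infinitely many geometric isomorphism classes. Hiranouchi's Hermite--Minkowski theorem \cite{Hiranouchi} requires a bound on the ramification, which the fibres over integral points do not satisfy. Our substitute is Theorem~\ref{Thm:Finiteness}. It says that \'etale covers of bounded complexity, to which more and more points of a suitably general sequence lift, are finite in number.

We work with ultrapowers, following the approach of Gilmore--Robinson \cite{GR} to Hilbertian fields. The proof of Theorem~\ref{Thm:Finiteness} combines heights with the finiteness of orbits of Cartier operators, an idea that goes back to Christol \cite{Christol}.

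\begin{con}
A \emph{variety} is an integral separated scheme of finite type over a field. A \emph{cover} is a finite surjective morphism of normal varieties. It is \emph{ramified} if it is not \'etale, and \emph{separable} if it is generically \'etale. An algebraic extension of $k(X)$ is \emph{unramified over $X$} if the normalization of $X$ in each finite subextension is \'etale. In characteristic $p$ we put $\wp(z)=z^p-z$. We write $P_T=\partial P/\partial T$.
\end{con}

\section{Covers of a product}\label{Sec:Covers}

Let $\cU$ be an ultrafilter on a set $I$. We write $k^{\cU}$ for the ultrapower of a field $k$, and ``almost all $i$'' means all $i$ in some member of $\cU$. The following facts are checked componentwise. For every extension $K/k$, the subfields $K$ and $k^{\cU}$ of $K^{\cU}$ are linearly disjoint over $k$; in particular, $k^{\cU}/k$ is regular. If $k$ is algebraically closed in $K$, then $k^{\cU}$ is algebraically closed in $K^{\cU}$. For a $k$-variety $X$ we have $X(k^{\cU})=X(k)^{\cU}$.

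Let $X$ be a normal variety and $a=(a_i)\in X(k^{\cU})$. We say that $a$ \emph{avoids} $\Sigma\subseteq X(k)$ if $a_i\notin\Sigma$ for almost all $i$, and that $a$ is \emph{generic} if it avoids all proper closed subsets. A generic $a$ embeds $k(X)$ into $k^{\cU}$. We then let $F_a$ denote the separable algebraic closure of $k(X)$ in $k^{\cU}$.

\begin{lemma}\label{Lem:Criterion}
A generic point $a$ avoids all separably strongly thin sets if and only if $F_a$ is unramified over $X$. It avoids all strongly thin sets if and only if, in addition, $F_a$ is algebraically closed in $k^{\cU}$.
\end{lemma}
\begin{proof}
Let $Z\to X$ be a cover. Almost all $a_i$ lift to $Z(k)$ if and only if $a$ lifts to $Z(k^{\cU})$. As $a$ is generic, this means that $k(Z)$ embeds into $k^{\cU}$ over $k(X)$.
\end{proof}

For the rest of this section, let $X$ and $Y$ be geometrically normal $k$-varieties, and let $a\in X(k^{\cU})$ and $b\in Y(k^{\cV})$ avoid all separably strongly thin sets. Then $X$ and $Y$ are geometrically integral. The field $\Omega=(k^{\cV})^{\cU}$ is the ultrapower of $k$ for the ultrafilter ``for almost all $i$, for almost all $j$''. Its subfields $k^{\cU}$ and $k^{\cV}$ are algebraically closed in $\Omega$ and linearly disjoint over $k$. Hence $(a,b)\in(X\times Y)(\Omega)$ is generic. The associated field $F_{a,b}$ contains $F_aF_b=\operatorname{Frac}(F_a\otimes_kF_b)$, which is unramified over $X\times Y$.

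\begin{lemma}\label{Lem:Reduction}
Assume that $F_{a,b}=F_aF_b$. Then $(a,b)$ avoids all separably strongly thin sets. If $a$ and $b$ avoid all strongly thin sets, then so does $(a,b)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{Lem:Criterion}, only the second assertion in characteristic $p$ needs proof. It suffices to show that an element $f\in F_a\otimes_kF_b$ which is a $p$-th power in $\Omega$ is a $p$-th power in $F_aF_b$.

Let $(e_s)$ be a $k$-basis of $F_b$. Since $F_b/k$ is separable, the $e_s^p$ are linearly independent over $k$. Complete them to a basis by elements $e'_r$, and write $f=\sum u_se_s^p+\sum u'_re'_r$ with $u_s,u'_r\in F_a$. For almost all $i$, the $i$-th component of $f$ lies in
\[
F_b\cap(k^{\cV})^p=F_b^p=\bigoplus_s k^pe_s^p .
\]
Thus $u'_r=0$ and $u_s\in F_a\cap(k^{\cU})^p=F_a^p$ for all $r$ and $s$.
\end{proof}

An element of $F_{a,b}$ gives rise to a cover whose ramification is vertical.

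\begin{lemma}\label{Lem:Vertical}
Let $z\in F_{a,b}$ have degree $d$ over $F_aF_b$. After replacing $X$ and $Y$ by \'etale covers to which $a$ and $b$ lift, there is a separable cover $Z\to X\times Y$ of degree $d$ to which $(a,b)$ lifts, with the following properties.
\begin{enumerate}
\item Let $E$ be a finite subextension of $F_b/k(Y)$. For all $k$-points $x$ of a dense open subset of $X$, the fibre $Z_x$ is irreducible and generically \'etale of degree $d$ over $Y$, and $k(Z_x)\otimes_{k(Y)}E$ is a field. The same holds with $(X,a)$ and $(Y,b)$ interchanged.
\item For almost all $i$, the field $k(Z_{a_i})$ embeds into $F_b$ over $k(Y)$.
\item There is a dense open $U\subseteq X$ such that $Z$ is \'etale over $U\times Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Passing to finite subextensions of $F_a$ and $F_b$, we may assume that the minimal polynomial of $z$ over $F_aF_b$ has coefficients in $k(X\times Y)$. Let $Z$ be the normalization of $X\times Y$ in $k(X\times Y)(z)$. Then $k(Z)$ is linearly disjoint from $F_aF_b$ over $k(X\times Y)$.

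(1) Let $Y'$ be the normalization of $Y$ in $E$. Then $Z\times_YY'$ is integral, and its function field $k(Z)E$ is linearly disjoint from $F_a$ over $k(X)$. Every element of $\Omega$ that is separable algebraic over $k(X)$ lies in $F_a$. Hence the generic fibre of $Z\times_YY'\to X$ is geometrically irreducible, and so are the fibres over a dense open subset \cite[9.7.7]{EGA}. The argument is symmetric in $X$ and $Y$.

(2) For almost all $i$, the point $(a_i,b)$ lifts to $Z(k^{\cV})$. Now use (1).

(3) Let $\Phi$ be the perfect closure of $k(X)$, and let $\tilde Z$ be the normalization of $Y_\Phi$ in $k(Z)\Phi$. It is geometrically normal and geometrically integral over $\Phi$. Suppose that $\tilde Z\to Y_\Phi$ is ramified. Spread $\tilde Z$ out over a variety dominating $X$. By constructibility \cite[9.7.7, 9.9.4, 17.7.11]{EGA}, for all $\bar k$-points $x$ of a dense open subset of $X$, the normalization of $Y_{\bar k}$ in $\bar k(Z_x)$ is ramified. This contradicts (2). So $\tilde Z\to Y_\Phi$ is \'etale. Since $Y_\Phi\to Y_{k(X)}$ is a universal homeomorphism, this cover descends to an \'etale cover of $Y_{k(X)}$ with function field $k(Z)$. Thus the branch locus of $Z$ does not dominate $X$.
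\end{proof}

\section{A finiteness theorem for \'etale covers}

In this section, $k$ is an infinite finitely generated field of characteristic $p$, and $x=(x_1,\dots,x_n)$.

\begin{definition}
A sequence $(a_i)_{i\ge1}$ in $\mathbb{A}^n(k)$ is \emph{$p$-generic} if each proper closed subset of $\mathbb{A}^n$, and the image of $Z(k)$ for each inseparable cover $Z\to\mathbb{A}^n$, contains $a_i$ for only finitely many $i$.
\end{definition}

As in Lemma~\ref{Lem:Criterion}, this means the following. For every non-principal ultrafilter $\cU$, the point $a\in\mathbb{A}^n(k^{\cU})$ is generic, and the algebraic closure of $k(a)$ in $k^{\cU}$ is separable over $k(a)$.

\begin{theorem}\label{Thm:Finiteness}
Let $0\ne g\in k[x]$ and $U=\Spec k[x,1/g]$. Let $(W_j\to U)_{j\geq1}$ be \'etale covers with $k(W_j)=k(x,\theta_j)$, where the minimal polynomial $P_j$ of $\theta_j$ lies in $k[x][T]$ and has total degree bounded independently of $j$. Let $(a_i)$ be a $p$-generic sequence in $U(k)$ such that each $a_i$ lifts to $W_j(k)$ for all but finitely many $j$. Then the $W_j$ fall into finitely many isomorphism classes over $U$.
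\end{theorem}

We first construct generators of $k(W_j)$ with Cartier operators. We then show, using two lemmas on ultrapowers, that these generators have bounded height.

\subsection{Heights and Cartier operators}

Fix a normal projective variety over $\Fp$ with function field $k$, together with a projective embedding. Let $\cP$ be its set of prime divisors, viewed as valuations $w\colon k^\times\to\mathbb{Z}$ with valuation rings $\cO_w$. For a tuple $c=(c_1,\dots,c_m)$ in $k$, put
\[
h_w(c)=\max\{0,-w(c_1),\dots,-w(c_m)\},\qquad h(c)=\sum_{w\in\cP}\deg(w)h_w(c).
\]
The height of a polynomial is that of its tuple of coefficients. There are only finitely many $w$ of bounded degree, and hence only finitely many $m$-tuples of bounded height. The product formula gives $h(1/c)=h(c)$ for $c\in k^\times$.

If $u$ is a finite $p$-basis of a field $L$, the \emph{Cartier operators} $\lambda_\alpha\colon L\to L$ are defined by
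\[
f=\sum_\alpha u^\alpha\lambda_\alpha(f)^p,
\]
where $\alpha$ runs over the multi-indices with entries in $\{0,\dots,p-1\}$. They are additive and satisfy $\lambda_\alpha(f_1^pf_2)=f_1\lambda_\alpha(f_2)$. Call a ring with fraction field $L$ \emph{stable} if it contains $u$ and is preserved by all $\lambda_\alpha$. Stability passes to localizations. It also passes to \'etale extension domains, since the relative Frobenius of an \'etale morphism is an isomorphism.

Fix a separating transcendence basis $t$ of $k/\Fp$. Then $t$ is a $p$-basis of $k$, and $(t,x)$ is a $p$-basis of every finite separable extension of $k(x)$. On polynomials,
\begin{equation}\label{Eq:Poly}
\lambda_{(\alpha,\beta)}\Big(\sum_\gamma c_\gamma x^\gamma\Big)=\sum_\gamma\lambda_\alpha(c_{p\gamma+\beta})x^\gamma .
\end{equation}
Choose a dense affine open $\Spec R$ of our model that is \'etale over $\Spec\Fp[t]$, and let $\cP_0$ be the finite set of prime divisors outside it. Then $R$ is stable, and so is $\cO_w$ for $w\notin\cP_0$. Moreover, there is a constant $c_0$ such that
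\begin{equation}\label{Eq:Orth}
\big|w(c)-p\min_\alpha w(\lambda_\alpha c)\big|\le c_0\qquad\text{for all }w\in\cP,\ c\in k^\times.
\end{equation}
Indeed, multiplying by a $p$-th power, we may assume $0\le w(c)<p$. We have $p\min_\alpha w(\lambda_\alpha c)\le w(c)-\min_\alpha w(t^\alpha)$. In the other direction, $w(\lambda_\alpha c)\geq0$ if $w\notin\cP_0$, and $w(\lambda_\alpha c)$ is bounded below if $w\in\cP_0$, because $\cO_w$ is a finite $\cO_w^p$-module.

In the situation of Theorem~\ref{Thm:Finiteness}, we multiply each $\theta_j$ by a constant so that $P_j\in R[x][T]$. Let $M_j$ be the smallest subset of $k(W_j)$ that contains $\theta_j$ and is preserved by the Cartier operators. Since $\cO(W_j)$ is stable, $M_j\subseteq\cO(W_j)$. The next lemma is a form of Christol's theorem; see \cite{ABC} for sharper bounds.

\begin{lemma}\label{Lem:Christol}
Each $M_j$ is finite. There are integers $e$ and $N$, independent of $j$, such that for all $f\in M_j$:
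\begin{enumerate}
\item $f=G(x,\theta_j)/(P_j)_T(x,\theta_j)$ for some $G\in k[x,T]$ of total degree at most $N$;
\item the minimal polynomial $Q_f$ of $g^ef$ lies in $k[x][T]$ and has total degree at most $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
We drop the index $j$ and put $d=\deg_TP$. Let $\lambda$ be a composite of $s$ Cartier operators, $q=p^s$ and $f=\lambda(\theta)$. The trace to $k(x)$ commutes with $p$-th powers and hence with $\lambda$. Therefore
\[
\Tr(\theta^rf)=\lambda\big(\Tr(\theta^{qr+1})\big)\qquad(0\le r<d).
\]
By Newton's identities, $\Tr(\theta^{qr+1})$ lies in $R[x]$, has degree at most $qd\deg P$, and has poles of order at most $qd\,h_w(P)$ at $w\in\cP_0$. By \eqref{Eq:Poly} and \eqref{Eq:Orth}, $\Tr(\theta^rf)$ lies in $R[x]$, has degree at most $d\deg P$, and has poles of order at most $d\,h_w(P)+c_0$ at $w\in\cP_0$. These traces determine $f$, so $M$ is finite.

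Write $P/(T-\theta)=\sum\beta_rT^r$. Euler's formula $f=\sum_r\Tr(\theta^rf)\beta_r/P_T(x,\theta)$ gives (1). By (1), the coefficients of the characteristic polynomial of $f$ are rational functions of bounded degree. They lie in $k[x,1/g]$, so their denominators divide a fixed power $g^e$. This gives (2), after increasing $N$.
\end{proof}

\subsection{Two lemmas on ultrapowers}

Let $a\in\mathbb{A}^n(k^{\cU})$ be given by a $p$-generic sequence and a non-principal ultrafilter. By linear disjointness, its coordinates are algebraically independent over every extension $E$ of $k$.

\begin{lemma}\label{Lem:Separable}
Let $E/k$ be an extension such that $t$ is a $p$-basis of $E$. Then every $y\in E^{\cU}$ that is algebraic over $E(a)$ is separable over $E(a)$.
\end{lemma}
\begin{proof}
We use the following standard fact. If $F$ is algebraically closed in $L$, and $F'/F$ is a separable extension algebraically disjoint from $L$, then $F'$ is algebraically closed in $LF'$. (One reduces to a purely transcendental extension, and to a finite separable one, where the fact follows by taking traces against a dual basis.)

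Let $F'$ be the separable algebraic closure of $E(a)$ in $E^{\cU}$. It is separable algebraic over $EF_a$. The extension $E/k$ is separable and linearly disjoint from $k^{\cU}$, and $F_a$ is algebraically closed in $k^{\cU}$. By the fact, $F'$ is algebraically closed in $k^{\cU}F'$.

The field $k^{\cU}F'$ is separable algebraic over $k^{\cU}E$, so it is generated by $t$ over its subfield of $p$-th powers. Since $t$ is a $p$-basis of $E^{\cU}$, the field $k^{\cU}F'$ has no proper purely inseparable extension in $E^{\cU}$. As $y$ is purely inseparable over $F'$, it lies in $k^{\cU}F'$, and hence in $F'$.
\end{proof}

In the next lemma the residue field of $E$ may be inseparable over $k$, as happens in our application.

\begin{lemma}\label{Lem:Discrete}
Let $E/k$ be an extension with a valuation $w\colon E^\times\twoheadrightarrow\mathbb{Z}$ that is trivial on $k$. Then every finite separable extension $L$ of $E(a)$ in $E^{\cU}$ is unramified for the valuation induced by $w^{\cU}$.
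\end{lemma}
\begin{proof}
We begin with an observation.

\smallskip\noindent
$(*)$ \emph{Let $\kappa_0\subseteq\kappa$ be fields, and let $y\in\kappa[[\pi]]$ be a simple root of a polynomial over $\kappa_0[[\pi]]$. Then the coefficients of $y$ generate a finite separable extension $\kappa'$ of $\kappa_0$.}

\smallskip\noindent
Indeed, by Newton iteration, finitely many coefficients generate $\kappa'$. A $\kappa_0$-derivation of $\kappa'$, acting coefficientwise on $\kappa'[[\pi]]$, kills the simple root $y$ and so vanishes. This proves $(*)$.

The value group of $L$ is $\mathbb{Z}$, since $\mathbb{Z}^{\cU}/\mathbb{Z}$ is torsion-free. Let $\cO$ and $\kappa$ be the valuation ring and residue field of $E$. On $E(a)$ we have the Gauss valuation, with residue field $\kappa(a)$. We must show that every residue class $\bar y\in\kappa^{\cU}$ of $L$ is separable over $\kappa(a)$. Choose its representative $y$ integral over the Gauss valuation ring. After multiplying by a unit of that ring, we may assume that $y$ is a simple root of $P(a,T)$ with $P\in\cO[x][T]$ monic. So there is an integer $s\geq 0$ such that, for almost all $i$,
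\[
y_i\in\cO,\qquad P(a_i,y_i)=0,\qquad w(P_T(a_i,y_i))=s.
\]

\emph{We first reduce to a finitely generated residue field.} Identify the completion of $\cO$ with $\kappa[[\pi]]$, and let $\iota\colon k\to\kappa[[\pi]]$ be the inclusion. Let $\tilde P$ and $\tilde t$ be the truncations of $P$ and $\iota(t)$ modulo $\pi^{2s+1}$. Let $\kappa_0\subseteq\kappa$ be generated by their coefficients and by the image of $k$ in $\kappa$. Since $k/\Fp(t)$ is finite separable, Hensel's lemma gives an embedding $\tilde\iota\colon k\to\kappa_0[[\pi]]$ with $\tilde\iota(t)=\tilde t$ and $\tilde\iota\equiv\iota\bmod\pi^{2s+1}$. By Newton iteration, $\tilde P(\tilde\iota a_i,T)$ has a root $\tilde y_i\equiv y_i\bmod\pi^{s+1}$ at which its derivative has valuation $s$. By $(*)$, we have $\tilde y_i\in\kappa_i[[\pi]]$ for a finite separable extension $\kappa_i\subseteq\kappa$ of $\kappa_0$.

\emph{We now make the $a_i$ constant.} Regard $k$ as a subfield of $\kappa_0((\pi))$ via $\tilde\iota$. The field $E_1=k\cdot\kappa_0(\pi)$ is finite over $\kappa_0(\pi)$ and has residue field $\kappa_0$. Its valuation extends uniquely to $E_2=E_1k^{\mathrm{perf}}$, which is finitely generated over the perfect closure $k^{\mathrm{perf}}$. The transcendence degree of the residue field of $E_2$ is one less than that of $E_2$, so the valuation is discrete \cite[Ch.~VI, \S14]{ZS}. Write the completion of $E_2$ as $\kappa''((\varpi))$. Here $\kappa''$ is purely inseparable over $\kappa_0$, so $\kappa''\subseteq\bar\kappa$. Every element of $k$ is a $p^m$-th power in $E_2$ for all $m$, so $k$ lies in the coefficient field $\kappa''$.

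The map $\kappa_0[[\pi]]\to\bar\kappa[[\varpi]]$ extends to each unramified extension $\kappa_i[[\pi]]$, inducing the inclusion on residue fields. Thus we may regard $\tilde y_i$ as an element of $\bar\kappa[[\varpi]]$ with constant term $\bar y_i$. Taking ultraproducts coefficient by coefficient gives $\tilde y\in\bar\kappa^{\cU}[[\varpi]]$. It is a root of $\tilde P(a,T)\in\bar\kappa(a)[[\varpi]][T]$, and it is simple because the valuation of the derivative at $\tilde y_i$ does not depend on $i$. By $(*)$, its constant term $\bar y$ is separable over $\bar\kappa(a)$. Finally, $\kappa^{\cU}$ and $\bar\kappa(a)$ are linearly disjoint over $\kappa(a)$, so $\bar y$ is separable over $\kappa(a)$.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:Finiteness}}

Suppose that there are infinitely many isomorphism classes. The hypotheses are preserved when we pass to subsequences in $i$ or in $j$, which we do freely.

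\medskip\noindent\emph{Step 1: generators of large height.}
The images of $\theta_j$ under composites of at least $s$ Cartier operators form a subset of the finite set $M_j$, decreasing in $s$. Let $M'_j$ be its value for large $s$. Then $M'_j$ generates $k(W_j)$ over $k(x)$, and
\begin{equation}\label{Eq:Recurrent}
M'_j=\bigcup_\alpha\lambda_\alpha(M'_j),\qquad M_j=\{\theta_j\}\cup\bigcup_\alpha\lambda_\alpha(M_j).
\end{equation}
If the polynomials $Q_f$, for $f\in M'_j$ and $j\ge1$, had bounded height, they would be finite in number, and all $k(W_j)$ would embed into one finite Galois extension of $k(x)$. So we may assume that there are $f_j\in M'_j$ such that $Q_j=Q_{f_j}$ satisfies $0<h(Q_j)\to\infty$.

For $j$ large in terms of $i$, choose $z_{ij}\in W_j(k)$ over $a_i$ and put $y_{ij}=g(a_i)^ef_j(z_{ij})$. This is a root of the monic polynomial $Q_j(a_i,T)$, so
\begin{equation}\label{Eq:Upper}
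h_w(y_{ij})\le h_w(Q_j)+Nh_w(a_i)\qquad(w\in\cP).
\end{equation}
By a diagonal argument, we may assume that $\rho_i=\lim_jh(y_{ij})/h(Q_j)$ exists for every $i$.

Every tail of $(a_i)$ contains $\binom{N^2+n}{n}$ points $(a_i)_{i\in I}$ that lie on no hypersurface of degree at most $N^2$. Among the polynomials of total degree at most $N$ that are monic of degree $\deg_TQ_j$ in $T$, only $Q_j$ vanishes at all $(a_i,y_{ij})$ with $i\in I$. Indeed, the resultant of a second one with the irreducible polynomial $Q_j$ would define such a hypersurface. Cramer's rule therefore gives
\[
h(Q_j)\le C\sum_{i\in I}\big(h(y_{ij})+h(a_i)\big),
\]
where $C$ depends only on $N$ and $n$. Hence $\sum_{i\in I}\rho_i\ge1/C$. Passing to a subsequence of $(a_i)$, we may assume that $\rho_i\ge2\epsilon$ for all $i$, for some $\epsilon>0$.

\medskip\noindent\emph{Step 2: common poles.}
Let $\mu_j$ be the probability measure on $\cP$ with mass $\deg(w)h_w(Q_j)/h(Q_j)$ at $w$. Put
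\[
\cP_{ij}=\{w\in\cP: h_w(y_{ij})\ge\epsilon h_w(Q_j)\ \text{ and }\ \deg(w)h_w(Q_j)>i\},
\]
and put $\cP_{ij}=\emptyset$ if $y_{ij}$ is undefined. Only finitely many $w$ have degree at most $i$, so \eqref{Eq:Upper} gives
\[
h(y_{ij})\le\big(\mu_j(\cP_{ij})+\epsilon\big)h(Q_j)+O_i(1).
\]
Hence $\liminf_j\mu_j(\cP_{ij})\ge\epsilon$ for every $i$.

We now argue as in Bergelson's intersectivity lemma \cite{Bergelson}. Push $\mu_j$ forward to the compact space $\{0,1\}^{\mathbb{N}}$ by the indicator functions of the sets $\cP_{ij}$, $i\geq1$. We may assume that these measures converge weakly to a measure $\mu$. Each coordinate equals $1$ with $\mu$-probability at least $\epsilon$. So the set of sequences with infinitely many entries $1$ has measure at least $\epsilon$, and it contains a point of the support of $\mu$. Keep only those indices $i$ at which this point has entry $1$. Then, for any finite set $I$ of indices, $\bigcap_{i\in I}\cP_{ij}\neq\emptyset$ for all large $j$.

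We can therefore choose $w_j\in\cP$ such that, for each $i$, we have $w_j\in\cP_{ij}$ for all large $j$. In particular, $\deg(w_j)h_{w_j}(Q_j)\to\infty$. After passing to a subsequence, we are in one of two cases.
\begin{enumerate}
\item[(A)] The $w_j$ are all equal, and for each $i$ we have $w_j(f_j(z_{ij}))\to-\infty$ as $j\to\infty$.
\item[(B)] The $w_j$ are pairwise distinct and not in $\cP_0$, and for each $i$ we have $w_j(f_j(z_{ij}))<0$ for all large $j$.
\end{enumerate}

\medskip\noindent\emph{Step 3: passage to the limit.}
Let $\cU$ and $\cV$ be non-principal ultrafilters on the indices $i$ and $j$, respectively. The field $K=k^{\cV}$ carries the valuation $w=(w_j)$ with values in $\mathbb{Z}^{\cV}$. Let $\cO$ be its valuation ring, and let $\pi\in K$ satisfy $w(\pi)=1$. Let $v$ be the coarsening of $w$ with values in $\mathbb{Z}^{\cV}/\mathbb{Z}$, and let $E$ be the residue field of $v$. In both cases $v$ is trivial on $k$, so $k\subseteq E$. By \eqref{Eq:Orth}, we have $v(c)=p\min_\alpha v(\lambda_\alpha c)$ for $c\in K^\times$. Hence $t$ is a $p$-basis of $E$.

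Let $\theta=(\theta_j)$ and $f=(f_j)$, and let $L=K(x,\theta)$ inside the ultraproduct of the fields $k(W_j)$. The extension $L/K(x)$ is finite separable, and the Cartier operators of $L$ for the $p$-basis $(t,x)$ are computed componentwise. By Lemma~\ref{Lem:Christol}(1), the ultraproducts $M$ of the $M_j$ and $M'$ of the $M'_j$ lie in $L$. By the same lemma, $\cO_{w_j}M_j$ is a free module of bounded rank, and by Nakayama's lemma it has a basis in $M_j$. So $\cO M$ is generated by finitely many elements of $M$. Likewise, $\cO M'$ is generated by finitely many elements of $M'$.

Evaluation at the points $z_{ij}$ defines a $K$-algebra homomorphism $K[x][M]\to K^{\cU}$ with $x\mapsto a$. It is injective on $K[x]$, and $L/K(x)$ is algebraic. So it is injective and extends to an embedding $L\subseteq K^{\cU}$. We write $v$ and $w$ also for the restrictions of $v^{\cU}$ and $w^{\cU}$ to $L$. By Step~2,
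\begin{equation}\label{Eq:Pole}
v(f)<0\ \text{ in case (A)},\qquad w(f)<0\ \text{ in case (B)}.
\end{equation}

On $K(x)$, the valuation $v$ is the Gauss valuation, with residue field $E(a)$. So the residue field $\bar L\subseteq E^{\cU}$ of $(L,v)$ is finite over $E(a)$. It is separable over $E(a)$ by Lemma~\ref{Lem:Separable}. Thus $(t,a)$ is a $p$-basis of $\bar L$, which implies
\begin{equation}\label{Eq:OrthL}
v(u)=p\min_\alpha v(\lambda_\alpha u)\qquad(u\in L^\times).
\end{equation}
By the finite generation above, $v$ attains a minimum $\gamma$ on $M'$. By \eqref{Eq:Recurrent} and \eqref{Eq:OrthL}, we have $p\gamma\ge\gamma$, so $\gamma\ge0$. Since $f\in M'$, this contradicts \eqref{Eq:Pole} in case (A).

\medskip\noindent\emph{Step 4: case (B).}
Now $w$ is trivial on $k$, the ring $\cO$ is stable, and $\theta$ is integral over $\cO[x]$. In particular, $w(\theta)\ge0$. The argument just given for $M'$ then shows that $v\ge0$ on $M$.

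The valuation $w$ induces a discrete valuation on $E$, trivial on $k$, whose valuation ring is stable. By \eqref{Eq:Poly}, the corresponding Gauss valuation ring of $E(a)$ is stable. By Lemma~\ref{Lem:Discrete}, the valuation ring induced by $w$ on $\bar L$ is a localization of an \'etale extension of the Gauss ring. So it is a stable discrete valuation ring. By \eqref{Eq:OrthL}, the Cartier operators preserve the valuation ring of $(L,v)$ and commute with reduction to $\bar L$. It follows that the valuation ring $\cO_L$ of $(L,w)$ is stable, and that the valuation ring of $(L,v)$ is $\cO_L[1/\pi]$.

Consider $\Lambda=\cO M\cap\cO_L$. It contains $\pi^s\cO M$ for some integer $s$, and $\cO/\pi^s\cO$ has finite length. Hence $\Lambda$ is a finitely generated $\cO$-module, and so it is the ultraproduct of $\cO_{w_j}$-modules $\Lambda_j\subseteq k(W_j)$. For $c\in\cO$ and $u\in M$ we have
\[
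\lambda_\alpha(cu)=\sum_\beta\lambda_\alpha\big(c\,(t,x)^\beta\big)\lambda_\beta(u)\in\cO M .
\]
Thus $\Lambda$ is preserved by the Cartier operators, and it contains $\theta$. By \L o\'s's theorem, for almost all $j$ the module $\Lambda_j$ is preserved by the Cartier operators and contains $\theta_j$, so it contains $M_j$. Therefore $f\in\Lambda\subseteq\cO_L$, contradicting \eqref{Eq:Pole}. \qed

\section{The product theorem}

We deduce Theorems~\ref{Thm:Main} and~\ref{Thm:AnyBase} from the following statement, in which no integrality is assumed.

\begin{theorem}\label{Thm:Sets}
Let $X$ and $Y$ be geometrically normal varieties over a field $k$. Let $A\subseteq X(k)$ and $B\subseteq Y(k)$ be subsets that are not separably strongly thin. Assume one of the following:
\begin{enumerate}
\item[(a)] $k$ is finitely generated and $A$ is not strongly thin;
\item[(b)] the \'etale fundamental group of $Y_{\bar k}$ is topologically finitely generated.
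\end{enumerate}
Then $A\times B$ is not separably strongly thin in $X\times Y$. If moreover neither $A$ nor $B$ is strongly thin, then $A\times B$ is not strongly thin.
\end{theorem}
\begin{proof}
Condition (b) always holds in characteristic zero \cite[Exp.~II, Th\'eor\`eme~2.3.1]{SGA7}, so in case (a) we may assume that $k$ has characteristic $p$. We may also assume $\dim X>0$.

Both kinds of strongly thin sets are closed under finite unions. Using ultrafilters on $A$ and $B$, we find points $a$ and $b$, with components in $A$ and $B$, that avoid all separably strongly thin sets. If $A$ (resp.\ $B$) is not strongly thin, we choose $a$ (resp.\ $b$) to avoid all strongly thin sets. In case (a) we make a more precise choice. Since $X$ has only countably many closed subsets and covers, there is a sequence $(a_i)$ in $A$ with only finitely many terms in each strongly thin set. We define $a$ by this sequence and a non-principal ultrafilter.

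By Lemma~\ref{Lem:Reduction}, it suffices to show that $d=1$ in the situation of Lemma~\ref{Lem:Vertical}. The replacement of $X$ and $Y$ by \'etale covers in that lemma preserves (b). It also preserves the property of $(a_i)$, once we discard the terms that do not lift, because an \'etale cover maps strongly thin sets to strongly thin sets.

\emph{Case (b).} The field $F_b$ is regular over $k$, and $F_b\bar k$ is unramified over $Y_{\bar k}$. So $F_b/k(Y)$ has only finitely many subextensions of degree $d$. Let $E$ be their compositum. By Lemma~\ref{Lem:Vertical}, for almost all $i$ the field $k(Z_{a_i})$ embeds into $E$, while $k(Z_{a_i})\otimes_{k(Y)}E$ is a field. Hence $d=1$.

\emph{Case (a).} Let $U$ be as in Lemma~\ref{Lem:Vertical}(3), and let $x$ be a separating transcendence basis of $k(X)/k$. After shrinking $U$, we may assume that it is finite \'etale over $U_0=\Spec k[x,1/g]$ for some $g$. Restrict to an infinite set of indices $i$ belonging to $\cU$ such that $a_i\in U(k)$ and $(a_i,b)$ lifts to $Z(k^{\cV})$. By Lemma~\ref{Lem:Criterion}, applied to every non-principal ultrafilter, the image of $(a_i)$ in $U_0(k)$ is $p$-generic.

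Enumerate the proper closed subsets of $Y$. For each $j\ge1$, choose a component $b'_j\in Y(k)$ of $b$, outside the first $j$ of these subsets, such that the first $j$ points $a_i$ lift to $Z_{b'_j}(k)$. For large $j$, the restriction $W_j$ of $Z_{b'_j}$ to $U$ is connected by Lemma~\ref{Lem:Vertical}(1), and it is finite \'etale over $U$ and over $U_0$. Choose a primitive element of $k(Z)/k(Y)(x)$ with minimal polynomial in $k(Y)[x][T]$. For large $j$, its specialization at $b'_j$ is a generator $\theta_j$ as in Theorem~\ref{Thm:Finiteness}.

By that theorem, the $W_j$ fall into finitely many isomorphism classes over $U_0$. Each admits only finitely many $U_0$-morphisms to $U$, so infinitely many $W_j$ are isomorphic over $U$ to a single cover $W$. Every $a_i$ then lifts to $W(k)$, so $k(W)$ embeds into $F_a$ over $k(X)$. By Lemma~\ref{Lem:Vertical}(1), $k(W_j)\otimes_{k(X)}k(W)$ is a field for all large $j$. Taking $W_j\cong W$ gives $d=1$.
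\end{proof}

\begin{proof}[Proof of Theorems~\ref{Thm:Main} and~\ref{Thm:AnyBase}]
Take $A=\cX(S)^{(1)}$ and $B=\cY(S)^{(1)}$, so that $A\times B=(\cX\times_S\cY)(S)^{(1)}$. Theorem~\ref{Thm:Main} follows from case (a) of Theorem~\ref{Thm:Sets}. Theorem~\ref{Thm:AnyBase} follows from case (b), whose hypothesis holds in characteristic zero and also for proper varieties \cite[Exp.~X, Th\'eor\`eme~2.9]{SGA1}.
\end{proof}

\section{Counterexamples in positive characteristic}

Both examples follow the same plan. We construct a sequence of points $c_i$ and a ramified Artin--Schreier cover of the square of the variety to which $(c_i,c_j)$ lifts whenever $i<j$. We then arrange that the variety has essentially no other points. This cover, its transpose and a proper closed subset then account for all pairs of points.

\subsection{Proof of Theorem~\ref{Thm:Counter}(1)}

Fix a prime $\ell\ne p$. Let $s_1,\dots,s_7,a_1,a_2,\dots$ be algebraically independent over $\overline{\mathbb{F}}_p$. Choose elements $z_{ij}$ and $y_{ir}$ with
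\[
\wp(z_{ij})=a_j/a_i\quad(i<j),\qquad y_{ir}^\ell=a_i-s_r\quad(1\le r\le7),
\]
and let $K$ be generated over $K_0=\overline{\mathbb{F}}_p(s_1,\dots,s_7)$ by all $a_i$, $z_{ij}$ and $y_{ir}$. Let $C$ be the smooth geometrically connected affine curve given by
\[
y_r^\ell=x-s_r\qquad(1\le r\le7),
\]
and let $c_i=(a_i,y_{i1},\dots,y_{i7})\in C(K)$.

\emph{The curve has the weak Hilbert property.} Put $K_n=K_{n-1}(c_n,z_{1n},\dots,z_{n-1,n})$. This is the function field over $K_{n-1}$ of the \'etale cover of $C$ given by $\wp(z_i)=x/a_i$ for $i<n$. This cover is geometrically connected, because the $1/a_i$ are linearly independent over $\Fp$ and $C\to\mathbb{A}^1$ has degree prime to $p$. So each $K_n/K_{n-1}$ is regular, and each $K_n$ is algebraically closed in $K=\bigcup K_n$.

A ramified cover $Z\to C_K$ descends to $K_{n-1}$ for all large $n$. If $c_n$ lifted to $Z(K)$, then $K_{n-1}(Z)$ would embed into $K_n$ over $K_{n-1}(C)$, and $Z$ would be \'etale. Hence a strongly thin set contains only finitely many of the $c_n$.

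\emph{Every point $(x,y_1,\dots,y_7)\in C(K)$ has $x=a_i$ for some $i$.} Let $k$ be generated over $\overline{\mathbb{F}}_p$ by all $a_i$ and $z_{ij}$, and put $L_r=k(s_r,y_{1r},y_{2r},\dots)$. The $L_r$ are regular and algebraically independent over $k$, and their compositum is $K$. Put $K'=L_2\cdots L_7$. The coordinates of our point are rational functions on $D_{K'}$, for some smooth projective Kummer cover $D$ of the $s_1$-line over $k$.

Suppose that $x$ has degree $\delta>0$ on $D_{K'}$. The derivation $\partial=\partial/\partial s_2$ of $K/k$ kills $L_1$ and preserves $K'$, so it preserves the local rings of $D_{K'}$. Hence the polar divisor of $\partial x=-x^2\partial(1/x)$ has degree at most $2\delta$. For $r\ge3$ we have $\partial x=\ell y_r^{\ell-1}\partial y_r$. The zero divisors of $y_3,\dots,y_7$ are disjoint and have degree $\delta/\ell$ each. So $\partial x$ vanishes on a divisor of degree $5(1-1/\ell)\delta>2\delta$, and $\partial x=0$. But then $\ell y_2^{\ell-1}\partial y_2=-1$, which is impossible at a zero of $y_2$.

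Thus $x\in K'$. By symmetry, $x$ is constant along each of the seven factors, so $x\in k$. If $x$ were none of the $a_i$, then $K/k(s_1,\dots,s_7)$ would be unramified along $s_1=x$, and $x-s_1$ could not be an $\ell$-th power. This proves the claim.

Consequently, every $K$-point of $C\times C$ satisfies $x=x'$, or lifts to one of the covers defined by $\wp(z)=x'/x$ and $\wp(z)=x/x'$. These covers are separable. They are ramified, since the right-hand sides have simple poles along $x=0$ and $x'=0$, respectively. \qed

\subsection{Proof of Theorem~\ref{Thm:Counter}(2)}

Let $k=\Fp(\tau)$ and $\langle u,v\rangle=u_1v_1+u_2v_2$. For $\beta,\beta'\in k[u,v]$, write $\beta\equiv\beta'$ if $\beta-\beta'\in\wp(k[u,v])$. Write $\beta\rightsquigarrow\beta'$ if $\beta(\psi(u),\phi(v))\equiv\beta'(u,v)$ for some isogenies $\psi,\phi\colon\mathbb{G}_a^2\to\mathbb{G}_a^2$ over $k$ with $\psi$ purely inseparable (possibly an automorphism). This relation is transitive. For an additive polynomial $Q$, put $\beta_Q=Q(u_1)v_1+u_2v_2$.

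\begin{lemma}\label{Lem:Twist}
If $Q$ is a separable additive polynomial, then $\beta_Q\rightsquigarrow Q(u_1)^pv_1+u_2v_2$.
\end{lemma}
\begin{proof}
Let $Q^{(p)}$ be obtained by raising the coefficients of $Q$ to the $p$-th power. As $Q^{(p)}(u_1^p)=Q(u_1)^p$, it suffices to prove $\beta_Q\rightsquigarrow\beta_{Q^{(p)}}$. Alternating the substitutions $v_2\mapsto v_2+cv_1$ and $(u_2,v_2)\mapsto(u_2^p,v_2^p)$ shows that
\begin{equation}\label{Eq:Move}
\Phi(u_1,u_2)v_1+u_2v_2\rightsquigarrow\big(\Phi(u_1,u_2^{p^m})+D(u_2)\big)v_1+u_2v_2
\end{equation}
for every polynomial $\Phi$ and every additive $D$ of degree at most $p^m$.

By rescaling $v_1$, we may assume that $Q(u_1)=u_1+Q_1(u_1^p)$ with $Q_1\ne0$. Let $Q_1$ have degree $p^m$ and leading coefficient $q$. By \eqref{Eq:Move},
\[
\beta_Q\rightsquigarrow\big(u_1-Q_1(u_2-u_1^p)\big)v_1+u_2v_2 .
\]
In the coordinates $u_1'=u_2-u_1^p$ and $u_2'=u_1-Q_1(u_1')$, we have $u_2=Q^{(p)}(u_1')+(u_2')^p$. Interchanging $v_1$ and $v_2$ and dropping the primes, we reach $(Q^{(p)}(u_1)+u_2^p)v_1+u_2v_2$. Now substitute $(u_2,v_2)\mapsto(qu_2,v_2/q)$, and apply \eqref{Eq:Move} with $D(u_2)=Q^{(p)}(u_2)-q^pu_2^{p^{m+1}}$. We obtain $Q^{(p)}(u_1+u_2)v_1+u_2v_2$, and the substitution $u_1\mapsto u_1-u_2$ finishes the proof.
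\end{proof}

Let $K=k(\xi_1,\dots,\xi_{27})$, where each $\xi_r=(\xi_{r0},\dots,\xi_{r4})$ consists of five variables. Let $V=\mathbb{P}^1\times\mathbb{A}^3\supseteq\mathbb{A}^2\times\mathbb{A}^2$.

\begin{lemma}\label{Lem:Chain}
There is a sequence $(a_n,b_n)$ in $k^2\times k^2$, with only finitely many terms in each separably strongly thin subset of $V_K$, such that $\langle a_i,b_j\rangle\in\wp(k)$ for all $i<j$.
\end{lemma}
\begin{proof}
Enumerate the proper closed subsets and the separable ramified covers of $V_K$. At stage $n$ we have isogenies $\psi$ and $\phi$, with $\psi$ purely inseparable, and a separable additive $Q$, such that
\begin{equation}\label{Eq:Invariant}
\langle\psi(u),\phi(v)\rangle\equiv\beta_Q,\qquad\langle a_i,\phi(v)\rangle\equiv0\quad(i<n).
\end{equation}
For $n=1$ we take identity maps. By Lemma~\ref{Lem:Twist}, after composing $\psi$ and $\phi$ with further isogenies, we have $\langle\psi(u),\phi(v)\rangle\equiv Q(u_1)^pv_1+u_2v_2$.

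The map $(\psi,\phi)$ defines an extension $K(u,v)/K(V)$ whose maximal separable subextension comes from the \'etale part of $\phi$. This subextension is unramified over $V_K$. Hence the pullback of a separable ramified cover of $V_K$ has no rational section. Apply Hilbert's irreducibility theorem for $k$ \cite[Theorem~13.4.2]{FJ}, specializing the $\xi_r$ together with $u$ and $v$. We find $u^0,v^0\in k^2$ with $Q(u_1^0)\ne0$ such that $(a_n,b_n)=(\psi(u^0),\phi(v^0))$ lies in none of the first $n$ closed subsets and lifts to a $K$-point on none of the first $n$ covers. By \eqref{Eq:Invariant}, $\langle a_i,b_n\rangle\in\wp(k)$ for $i<n$.

Rescale $v_1$ and $Q$ so that $Q(u_1^0)=1$. Then compose $\phi$ with $v_1\mapsto\wp(v_1)-u_2^0v_2$, and compose $\psi$ with $u_2\mapsto u_2+u_2^0Q(u_1)^p$. The new maps satisfy $\langle a_n,\phi(v)\rangle\equiv\wp(v_1)\equiv0$ and
\[
\langle\psi(u),\phi(v)\rangle\equiv Q(u_1)^p\wp(v_1)+u_2v_2\equiv\beta_{Q-Q^p}.
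\]
This is \eqref{Eq:Invariant} at stage $n+1$.
\end{proof}

Consider the chart $\mathbb{A}^4\subseteq V$ with coordinates $x=(1/u_1,u_2,v_1,v_2)$. After discarding finitely many terms, the sequence of Lemma~\ref{Lem:Chain} consists of points $c_n\in k^4$ of this chart. Put $f_r(x)=\xi_{r0}+\sum_{l=1}^4\xi_{rl}x_l$ and
\[
R=k[\xi_1,\dots,\xi_{27}]\big[f_r(c_n)^{-1}:1\le r\le27,\ n\ge1\big],\qquad\cX=\Spec R\big[x,(f_1\cdots f_{27})^{-1}\big].
\]
The $c_n$ lie in $\cX(R)$. A ramified cover of $\cX_K$ extends by normalization to a ramified cover of $V_K$. So $\cX$ has the separable weak Hilbert property over $R$.

We claim that $\cX$ has no other near-integral points. As $R$ is normal and $\cX$ is affine, such a point is a tuple $x\in R^4$ with all $f_r(x)\in R^\times$. The group $R^\times$ is generated by $k^\times$ and the irreducible polynomials $f_r(c_n)$. Put $K'=k(\xi_2,\dots,\xi_{27})$. For $r\ge2$ we can write $f_r(x)=\gamma_rm_r$ with $\gamma_r\in K'^\times$ and $m_r\in k(\xi_1)^\times$. Consider the $K'$-linear map
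\[
\Lambda\colon K'^5\to K,\qquad\eta\mapsto\eta_0+\eta_1x_1+\dots+\eta_4x_4 .
\]
The vectors $\xi_2,\dots,\xi_{27}$ span $K'^5$, so the image of $\Lambda$ is $H\otimes_kK'$, where $H$ is the $k$-span of the $m_r$. The matrix of $\Lambda$ in a $k$-basis of $H$ has at most $25$ entries.

Suppose that $\dim H\ge2$. Composing $\Lambda$ with a non-zero $k$-linear form on $H$ that kills $m_r$, we see that each $\xi_r$ with $r\ge2$ satisfies a non-trivial linear equation over the field generated over $k$ by these entries. Then $130=\operatorname{trdeg}(K'/k)\le25+4\cdot26=129$, which is absurd. So the image of $\Lambda$ is $K'$, and $x\in K'^4$. By symmetry, $x\in k^4$. Since $f_1(x)$ is a unit, $x$ is one of the $c_n$, as claimed.

By Lemma~\ref{Lem:Chain}, every near-integral point $(x,x')$ of $\cX\times_R\cX$ off the diagonal lifts to the separable cover defined by
\[
\wp(z)=x_3'/x_1+x_2x_4'
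\]
or to its transpose. These covers are ramified along $x_1=0$ and $x_1'=0$, respectively. \qed

\begin{thebibliography}{CDJLZ22}

\bibitem[ABC23]{ABC} B.~Adamczewski, A.~Bostan, and X.~Caruso, \emph{A sharper multivariate Christol's theorem with applications to diagonals and Hadamard products}, arXiv:2306.02640.

\bibitem[BFP14]{BFP} L.~Bary-Soroker, A.~Fehm, and S.~Petersen, \emph{On varieties of Hilbert type}, Ann. Inst. Fourier \textbf{64} (2014).

\bibitem[Ber85]{Bergelson} V.~Bergelson, \emph{Sets of recurrence of $\mathbb{Z}^m$-actions and properties of sets of differences in $\mathbb{Z}^m$}, J. London Math. Soc. (2) \textbf{31} (1985).

\bibitem[Chr79]{Christol} G.~Christol, \emph{Ensembles presque p\'eriodiques $k$-reconnaissables}, Theoret. Comput. Sci. \textbf{9} (1979).

\bibitem[CDJLZ22]{CDJLZ} P.~Corvaja, J.~L.~Demeio, A.~Javanpeykar, D.~Lombardo, and U.~Zannier, \emph{On the distribution of rational points on ramified covers of abelian varieties}, Compos. Math. \textbf{158} (2022), 2109--2155.

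\bibitem[CZ17]{CZ} P.~Corvaja and U.~Zannier, \emph{On the Hilbert property and the fundamental group of algebraic varieties}, Math. Z. \textbf{286} (2017).

\bibitem[EGA IV]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV}, Publ. Math. IH\'ES \textbf{28} (1966) and \textbf{32} (1967).

\bibitem[FJ25]{FeJa} A.~Fehm and A.~Javanpeykar, \emph{Hilbert properties of varieties}, arXiv:2511.18431.

\bibitem[FJ08]{FJ} M.~D.~Fried and M.~Jarden, \emph{Field arithmetic}, third edition, Springer, 2008.

\bibitem[GR55]{GR} P.~C.~Gilmore and A.~Robinson, \emph{Metamathematical considerations on the relative irreducibility of polynomials}, Canad. J. Math. \textbf{7} (1955).

\bibitem[Hir15]{Hiranouchi} T.~Hiranouchi, \emph{A Hermite--Minkowski type theorem of varieties over finite fields}, arXiv:1512.02348.

\bibitem[Lug24]{Luger} C.~Luger, \emph{Products of varieties with many integral points}, arXiv preprint, January 2024.

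\bibitem[Pet25]{Petersen} S.~Petersen, \emph{Fibration theorems for varieties with the weak Hilbert property}, arXiv:2510.24479.

\bibitem[SGA1]{SGA1} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem[SGA7]{SGA7} A.~Grothendieck et al., \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique I}, Lecture Notes in Math. 288, Springer, 1972.

\bibitem[ZS60]{ZS} O.~Zariski and P.~Samuel, \emph{Commutative algebra}, Vol.~II, Van Nostrand, 1960.

\end{thebibliography}

\end{document}
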